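# Short proofs of Bukh's theorems on Radon partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh proved that the Radon numbers of a convexity space satisfy $r_k\le c(r_2)k^2\log^2k$. We prove the stronger bound $c(r_2)k\log k$ with one random colouring and a union bound. We also give a short verification of his counterexample to Eckhoff's conjecture. Finally, we prove Pálvölgyi's linear bound without the fractional Helly theorem, and reduce its constant from a tower of exponentials in $r_2$ to a quasi-polynomial. All proofs are self-contained.

## 1. Introduction

A *convexity space* is a set $X$ with a family of subsets, called *convex*, that contains $\emptyset$ and $X$ and is closed under intersections. The *hull* $\operatorname{conv}S$ is the smallest convex set containing $S$. We say that several sets *meet* if they all have a common point.

A *Tverberg partition* is a partition whose parts have hulls that meet. If it has two parts, it is a *Radon partition*. The number $r_k$ is the least $n$ such that every set of at least $n$ points has a Tverberg partition into $k$ parts. Merging parts, or adding points to a part, preserves the Tverberg property.

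Bukh [3] proved the following two theorems.

**Theorem A** ([3, Theorem 1]). *If $r_2$ is finite, then $r_k\le c(r_2)\,k^2\log^2k$ for all $k\ge2$.*

**Theorem B** ([3, Theorem 2]). *For every $k\ge3$ there is a convexity space with $r_2=4$ and $r_k\ge3k-1$.*

Theorem B refutes the Calder–Eckhoff conjecture that $r_k\le(k-1)(r_2-1)+1$.

### Previous work

Bukh's proof of Theorem A uses two classical facts: Levi's version of Helly's theorem [10] and Jamison's bound $r_{2^t}\le r_2^t$ [7]. It also uses a multidimensional Kruskal–Katona theorem, de Caen's bound on hypergraph Turán numbers, and a theorem of Alon and Sudakov on independent sets.

The best general bound is Pálvölgyi's $r_k\le c(r)k$, where $r=r_2$ and $c(r)$ is about $r^{r^{r^{\log r}}}$ [11]. His deduction is short, but it rests on the fractional Helly theorem of Holmsen and Lee [6]. That theorem in turn needs the two classical facts, a colourful Helly theorem, and Holmsen's theorem on cliques in hypergraphs [5].

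Under additional separation axioms, polynomial dependence on $r$ was obtained by Alon and Smorodinsky [2], by Keller and Smorodinsky [9], and by Cho, Holmsen, Jung and Liu [4]. The last of these bounds is $O(kr^2\log r)$. These results do not cover general convexity spaces. The paper [4] also gives a shorter realization of Bukh's counterexample, with $O(k^4)$ points.

### What is new

For a space with finite $r_2$, put
$$r=\max(r_2,3),\qquad h=r-1,\qquad N=r^{\lceil\log_2h\rceil}.$$
These numbers depend only on $r_2$.

**Theorem 1.** *For all $k\ge2$, we have $r_k\le kN\lceil h^{hN+1}\ln k\rceil$.*

This bound is $O(k\log k)$, so it implies Theorem A. Its proof, in Section 3, is the main point of this note. It uses only the two classical facts, which we reprove in Section 2. All the other tools listed above are eliminated.

Section 4 proves Theorem B. The example is a small modification of Bukh's, and I claim novelty neither for it nor for realizing it directly on few points. The simplification is in checking that $r_2=4$: one observation about points and lines replaces Bukh's five-case analysis. I have not compared this check line by line with the one in [4].

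Section 5, which is not needed for Theorems A and B, improves the best known general bound.

**Theorem 2.** *For all $k\ge2$,*
$$r_k\le\lceil 12\,hNk\ln h\rceil\le 12\,r^{2+\log_2r}(\ln r)\,k.$$

### Sources of ideas

Bukh already uses Helly's theorem to reduce to a bounded number of parts. Keller and Smorodinsky combine this reduction with a count of partitions in separable spaces. Amplifying a probability with independent blocks comes from Pálvölgyi [11, Lemma 3]. Our observation is that with $O(\log k)$ blocks, the ordinary Helly theorem can replace the fractional one. Soberón [12] used random Tverberg partitions in $\mathbb R^d$.

In Section 5, indexing sets by all maps $[N]\to[h]$ is the device of Holmsen and Lee's colourful Helly theorem [6]. Throughout, $[n]=\{1,\dots,n\}$.

## 2. Two classical facts

We partition a sequence of points by partitioning its indices. Every sequence of $r$ points has a Radon partition. For distinct points this holds because $r\ge r_2$. Otherwise, put two equal terms in different parts.

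**Fact H** (Levi). *If every $h$ or fewer members of a finite family of convex sets meet, then the whole family meets.*

*Proof.* Otherwise take a minimal subfamily $C_1,\dots,C_m$ that does not meet. Then $m\ge r$. For each $i\in[r]$ choose $x_i\in\bigcap_{j\ne i}C_j$. Take a Radon partition of $x_1,\dots,x_r$, and a point $y$ in both hulls. Each $C_j$ misses at most one term of the sequence, so it contains one of the two parts, and hence contains $y$. This is a contradiction. ∎

**Fact J** (Jamison). *Every sequence of $N$ points has a Tverberg partition into $h$ parts.*

*Proof.* Since parts can be merged, it suffices to show that every sequence of $r^t$ points has a Tverberg partition into $2^t$ parts. This is trivial for $t=0$.

Given $r^{t+1}$ points, divide them into $r^t$ groups of size $r$. Take a Radon partition $A_i,B_i$ of the $i$th group, and a point $y_i$ in both hulls. By induction, the sequence $(y_i)$ has a partition into $2^t$ parts whose hulls share a point $y$. If $I$ is the index set of one of these parts, then the hulls of $\bigcup_{i\in I}A_i$ and $\bigcup_{i\in I}B_i$ both contain $y$. This gives the required $2^{t+1}$ parts. ∎

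## 3. The upper bound

*Proof of Theorem 1.* If $k\le h$, then $r_k\le N$ by Fact J. So let $k>h$, and put
$$p=h^{-hN},\qquad s=\lceil (h/p)\ln k\rceil.$$
Divide any $skN$ points into $s$ blocks of size $kN$. Independently in each block, choose a uniformly random colouring that uses each of $k$ colours exactly $N$ times.

Fix $h$ of the colours and one block. Condition on the set of $hN$ points of the block that receive these colours. There are at most $h^{hN}$ ways to distribute these points evenly among the $h$ colours, and all are equally likely. At least one is a Tverberg partition: distribute $N$ of the points according to Fact J, and then fill each class up to size $N$. So, with probability at least $p$, this block alone makes the hulls of the $h$ colour classes meet.

The blocks are independent, so these $h$ hulls fail to meet with probability at most
$$(1-p)^s\le e^{-ps}\le k^{-h}.$$
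There are $\binom kh<k^h$ choices of $h$ colours. Hence, for some colouring, the hulls of every $h$ colour classes meet. By Fact H, all $k$ hulls meet. ∎

This completes the proof of Theorem A.

## 4. The counterexample

*Proof of Theorem B.* Take the complete graph on a set $V$ of $3k-2$ vertices, and regard its edges as two-element sets. The space $X$ has three kinds of points:

- the *vertices* $v\in V$;
- a *midpoint* $m_e$ for each edge $e$;
- a *crossing* $x_{ef}=x_{fe}$ for each pair of disjoint edges $e,f$.

For each edge $e$ and each $S\subseteq V$, define
$$L_e=e\cup\{m_e\}\cup\{x_{ef}:f\cap e=\emptyset\},$$
$$T_S=S\cup\{\text{all midpoints}\}\cup\{x_{ef}:(e\cup f)\cap S\ne\emptyset\}.$$
The convex sets are $X$ and all intersections of these sets.

Call the sets $L_e$ *lines*. Two distinct lines share exactly one point, and **only vertices lie on three or more lines**. Each vertex is the intersection of two lines, so single vertices and $\emptyset$ are convex.

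**The set $V$ has no Tverberg partition into $k$ parts.** A partition of $3k-2$ vertices into $k$ nonempty parts has either a part of size one or two parts of size two.

If $\{v\}$ is a part, its hull is $\{v\}$, and $v\notin T_S$ for any other part $S$. If two edges $e,f$ are parts, their hulls can share only the point $x_{ef}$, and $x_{ef}\notin T_S$ for any third part $S$. Since $\operatorname{conv}S\subseteq T_S$, the hulls do not meet in either case. Thus $r_k\ge3k-1$.

The argument for a part of size one also shows that three vertices have no Radon partition, so $r_2\ge4$.

**Any four points have a Radon partition.** Every $T_S$ contains all midpoints. So the hull of two distinct points of $L_e$ contains $m_e$, and the hull of two points on no common line contains every midpoint.

1. *All four points lie on one line, or some two lie on no common line.* By the preceding remark, the points split into two pairs whose hulls share a midpoint.

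2. *All four points are vertices.* Split them into two edges $e,f$. Their hulls are $L_e$ and $L_f$, which share $x_{ef}$.

3. *Otherwise*, every two of the points lie on a line, and some point $a$ is not a vertex. Since $a$ is on at most two lines, one line contains $a$ and two of the other points, $b$ and $c$. The fourth point $d$ is off this line. Thus the lines $da,db,dc$ are distinct, and $d$ is a vertex. By definition, any $T_S$ containing $d$ contains all non-vertices on lines through $d$, including $a$. No line contains all of $b,c,d$. Hence $a\in\operatorname{conv}\{b,c,d\}$.

Therefore $r_2=4$. ∎

## 5. A linear bound with a quasi-polynomial constant

The factor $\ln k$ in Theorem 1 comes from requiring *all* the hulls to meet. To remove it, we use $2k$ colours and show that half of the hulls meet.

To obtain a good constant, we replace the blocks by a weak form of the Karpovsky–Milman extension of the Sauer–Shelah lemma [8]; see also [1]. A set of words $B\subseteq[K]^n$ *shatters* $D\subseteq[n]$ if every word in $[K]^D$ is the restriction of a word in $B$.

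**Lemma 3.** *If $B\subseteq[K]^n$ shatters no set of size $d$, then $|B|\le2^d(K-\frac12)^n$.*

*Proof.* If $d=0$ then $B$ is empty, and if $n=0$ then $|B|\le1$. Otherwise, let $B'$ consist of the words in $[K]^{n-1}$ with at least one extension in $B$. Let $B''$ consist of those with all $K$ extensions in $B$. Then $B'$ shatters no set of size $d$, and $B''$ shatters no set of size $d-1$. By induction on $n$,
$$|B|\le(K-1)|B'|+|B''|\le\bigl((K-1)2^d+2^{d-1}\bigr)\bigl(K-\tfrac12\bigr)^{n-1}=2^d\bigl(K-\tfrac12\bigr)^n.\qquad∎$$

*Proof of Theorem 2.* Take a set of $n=\lceil12hNk\ln h\rceil$ points, and put $\varepsilon=2^Ne^{-n/(4k)}$. Since $h,N\ge2$, we have $N2^N<4^N\le h^{hN}$ and $(2h)^h\le h^{2h}\le h^{hN}$. Therefore
$$N\,h^{hN}(2h)^h\,\varepsilon<h^{3hN}e^{-n/(4k)}\le1.\tag{1}$$

**Step 1: a colouring with few bad tuples.** Colour the points independently and uniformly with $2k$ colours. Let $C(c)$ be the hull of the class of colour $c$. Call a tuple $t=(t(1),\dots,t(h))\in[2k]^h$ *bad* if
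$$C(t(1))\cap\dots\cap C(t(h))=\emptyset.$$

Fix $t$. Any $N$ of the points have a Tverberg partition into $h$ parts, by Fact J. If the $j$th part receives colour $t(j)$ for every $j$, then $t$ is not bad. So the set of colourings that make $t$ bad shatters no set of size $N$. By Lemma 3,
$$\Pr[t\text{ is bad}]\le2^N\Bigl(1-\frac1{4k}\Bigr)^n\le\varepsilon.$$
By averaging, we may fix a colouring with at most $\varepsilon(2k)^h$ bad tuples.

**Step 2: the hulls of some $k$ colour classes meet.** Suppose not. By Fact H, every set of $k$ colours contains all the entries of some bad tuple. Repeatedly choose a bad tuple and delete its colours, until fewer than $k$ colours remain. This gives a set $M$ of more than $k/h$ bad tuples, no two of which share a colour.

For each map $\chi:[N]\to[h]$, choose $t_\chi\in M$ independently and uniformly. For each $i\in[N]$, consider the indexed family of $h^N$ convex sets
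$$\mathcal F_i=\bigl(C(t_\chi(\chi(i)))\bigr)_{\chi:[N]\to[h]}.$$

For fixed $i$, the colours $t_\chi(\chi(i))$ are independent. Each takes any given value with probability at most $1/|M|<h/k$. So any $h$ members of $\mathcal F_i$ with distinct indices fail to meet with probability at most
$$\varepsilon(2k)^h(h/k)^h=\varepsilon(2h)^h.$$
There are at most $Nh^{hN}$ choices of $i$ and of the $h$ indices. By (1), we can choose the tuples $t_\chi$ so that no failure occurs. Fact H then gives a point $x_i$ common to all members of $\mathcal F_i$, for every $i\in[N]$.

Apply Fact J to $x_1,\dots,x_N$. It gives a map $\chi:[N]\to[h]$ and a point $y$ such that, for every $j\in[h]$,
$$y\in\operatorname{conv}\{x_i:\chi(i)=j\}\subseteq C(t_\chi(j)).$$
The inclusion holds by the choice of the points $x_i$. This contradicts the fact that $t_\chi$ is bad.

Thus some $k$ colour classes have hulls that meet. Adding all remaining points to one of them gives a Tverberg partition, so $r_k\le n$. The second inequality of the theorem follows from $h=r-1$ and $N\le r^{1+\log_2r}$. ∎

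**Remark.** The bound $r_k\le\lceil12hNk\ln h\rceil$ holds for any $h,N\ge2$ for which Facts H and J are true. If Fact H holds with $h=2$, we may take $N=r$ and obtain $r_k\le17rk$. So the weak Eckhoff conjecture $r_k=O(r_2k)$ holds for all spaces of Helly number two, with no separation axiom. The general conjecture is not settled here.
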